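\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\cM}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Aff}{\mathbb A}
\newcommand{\fS}{\mathfrak S}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Line Bundles on the Moduli Spaces of Stable Maps]{Line Bundles on the Moduli Spaces of Stable Maps to Flag Varieties in All Genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give generators and all relations, over $\ZZ$, for the second cohomology of the stack of stable maps of any genus to any flag variety $G/P$. We prove that this group is the Picard group of the reduced stack. In genus at most $2$ it is also the Picard group of the stack with its natural, possibly nonreduced, structure.
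\end{abstract}

\maketitle

Oprea \cite{O1} found generators for the rational Picard group of the space of genus zero stable maps to a flag variety. For $SL$ flags he also determined the relations and the rank, extending Pandharipande's result for projective spaces \cite{P}. This note treats the same problem for every flag variety, in every genus, and with integer coefficients.

Let $X=G/P$, with $G$ complex, semisimple and simply connected. Let $L_i$, $i\in I$, be the fundamental line bundles, and put $H_i=c_1(L_i)$ and $l=|I|=h^2(X)$. We write $\cM=\Mb_{g,n}(X,\beta)$ for the stack of stable maps, $\pi$ for its universal curve and $f$ for the universal map. We assume that all degrees $d_i=H_i\cdot\beta$ are positive; Remark \ref{zero} reduces the general case to this one.

A \emph{splitting} $\tau$ is an unordered decomposition of the genus, the markings and the curve class into two triples $(h,S,\gamma)$ and $(g-h,S^c,\beta-\gamma)$, with effective or zero classes, neither triple being $(0,\emptyset,0)$. We call the markings $k\in\{1,\dots,n\}$ and the indices $i\in I$ \emph{colors}. We write $\tau_c,\tau'_c$ for the amount of the color $c$ on the two sides: $\tau_i=H_i\cdot\gamma$, and $\tau_k$ is $1$ if $k\in S$ and $0$ otherwise. The \emph{tautological line bundles} on $\cM$, written additively, are:
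\begin{itemize}
\item the Hodge class $\lambda$ and the boundary classes $\delta_{\irr}$ and $\delta_\tau=\delta_{h,S,\gamma}$, with the convention $\delta_{0,\{k\},0}=-\psi_k$;
\item the evaluation classes $ev_k^\star H_i$;
\item the classes $\kappa(\sigma)=\pi_\star f^\star\sigma$, where $\sigma=[Y]$ runs over the Schubert basis of $H^4(X,\ZZ)$, represented by $\det R\pi_\star Lf^\star\cO_Y$;
\item the classes $\theta_i=\det R\pi_\star f^\star L_i^{-1}-\det R\pi_\star\cO$.
\end{itemize}
We extend $\kappa$ linearly and put $\eta_i=2\theta_i-\kappa(H_i^2)$. By Riemann--Roch, $\eta_i=\pi_\star(f^\star H_i\cdot\omega_\pi)$. With $[\;]$ denoting the integer part, the number of splittings is
$$\nu=\Big[2^{n-1}(g+1)\prod_{i\in I}(d_i+1)+\tfrac12\Big]-1 .$$

\begin{theorem}\label{main}
The group $H^2(\cM,\ZZ)$ is free abelian and is generated by the tautological line bundles. The relations and the rank are as follows.
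\begin{itemize}
\item For $g\ge3$ there are no relations. The rank is $\nu+2+(n+1)l+h^4(X)$.
\item For $g=2$ the only relation is $10\lambda=\delta_{\irr}+2\sum_{\tau:\,h=1}\delta_\tau$. The rank is $\nu+1+(n+1)l+h^4(X)$.
\item For $g=1$ the relations are generated by
$$\delta_{\irr}=12\lambda,\qquad \lambda+\sum_\tau\tau_k\delta_\tau=0,\qquad d_i\lambda+\sum_\tau\tau_i\delta_\tau=\eta_i,$$
where $\tau_c$ refers to the side of genus $0$. The rank is $\nu+1+n(l-1)+h^4(X)$.
\item For $g=0$ we omit $\lambda=\delta_{\irr}=0$. Put $\Delta_{cc'}=\sum_\tau(\tau_c\tau'_{c'}+\tau_{c'}\tau'_c)\delta_\tau$ for $c\ne c'$, and $\Delta_{ii}=\sum_\tau\tau_i\tau_i'\delta_\tau$. For markings $k\neq m$ and for $i\ne j$ in $I$,
\begin{equation}\label{rel0}
\begin{aligned}
\Delta_{km}&=0, & \Delta_{ij}&=2\kappa(H_iH_j)+d_i\eta_j+d_j\eta_i,\\
\Delta_{ki}&=2\,ev_k^\star H_i+\eta_i,\qquad & \Delta_{ii}&=\kappa(H_i^2)+d_i\eta_i .
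\end{aligned}
\end{equation}
The relations are those combinations of \eqref{rel0}, with coefficients in $\frac12\ZZ$, in which every generator has an integer coefficient. The rank is $\nu-\binom n2-\binom l2+h^4(X)$.
\end{itemize}
\end{theorem}

For $SL$ flags, the last item tensored with $\mathbb Q$ recovers Theorem 1 of \cite{O1}; the equations \eqref{rel0} are equivalent to relations found in \cite{P,LP,O1}. The classes $\theta_i$ are needed over $\ZZ$ even in genus zero. For instance, on $\Mb_{0,0}(\PP^1,2)$ the boundary class is $4\theta$.

Since $\cM$ is singular in positive genus, its topology does not by itself determine its line bundles. Our second result addresses this.

\begin{theorem}\label{pic}
In every genus, $c_1:\Pic(\cM_{\red})\to H^2(\cM,\ZZ)$ is an isomorphism, and
$$\Pic(\cM)\cong H^2(\cM,\ZZ)\oplus H^1(\cM,\cO).$$
In particular Theorem \ref{main} describes the N\'eron--Severi group of $\cM$. If $g\le2$, then $H^1(\cM,\cO)=0$.
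\end{theorem}

We do not know whether the vector space $H^1(\cM,\cO)$ vanishes for $g\ge3$. Proposition \ref{criterion} gives a sufficient condition which involves only the moduli of curves.

In positive genus $\cM$ has components of different dimensions, and arbitrarily bad singularities occur \cite{V}. The excision argument and the Bia\l ynicki-Birula count of \cite{O1} are therefore unavailable. We use instead the action of a maximal unipotent subgroup of $G$. Put $N=n+\sum d_i$ and $\fS=\prod_{i\in I}S_{d_i}$. The fixed locus is the image of a morphism $\iota:\Mb_{g,N}\to\cM$, which Kim and Pandharipande used to prove connectedness \cite{KP}. Here $\Mb_{0,1}$ and $\Mb_{0,2}$ are interpreted as points. Theorem \ref{main} will follow from:

\begin{proposition}\label{sequence}
There is an exact sequence
$$0\to\Lambda\to H^2(\cM,\ZZ)\xrightarrow{\ \iota^\star\ }\Pic(\Mb_{g,N})^{\fS}\to0,$$
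where $\Lambda$ is free on the classes $ev_k^\star H_i$, $\kappa(\sigma)$ and $\theta_i$. When $g=0$ and $d_i=1$, the class $\theta_i$ is zero and is omitted.
\end{proposition}

In genus zero and over $\mathbb Q$, a decomposition of this shape appears in the work of Coskun--Harris--Starr \cite{CHS} for projective spaces and of Coskun--Starr \cite{CS} in type $A$; see also \cite{CL}. Our rational test curves are variants of theirs. In other directions, Oprea \cite{O2} showed that all rational cohomology is tautological for $SL$ flags in genus zero, and Song \cite{S} studied the rational cohomology of the Vakil--Zinger desingularization in genus one. The use of unipotent fixed points goes back to Horrocks \cite{Ho}, and the degeneration of cycles to Borel invariant ones to Hirschowitz \cite{Hi}.

Section 1 finds curves spanning the second homology. Section 2 proves Proposition \ref{sequence} and Theorem \ref{main}. Section 3 proves Theorem \ref{pic}.

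\section{Curves on the moduli space.}

We write $M$ for the coarse space of $\cM$, a projective scheme \cite{FP}. In this section homology has rational coefficients.

\subsection{Preliminaries.} Fix a maximal torus and a Borel subgroup $T\subset B\subset P$, the roots of $B$ being positive. Let $U$ be the unipotent radical of $B$ and let $o\in X$ be the base point. A simple root $\alpha_a$ determines a reflection $s_a$ and a minimal parabolic $P_a$, with unipotent radical $U^a$. The $U^a$ are the $T$-stable subgroups of codimension one in $U$. The set $I$ indexes the simple roots outside the Levi factor of $P$.

The $U$-orbits in $X$ are the Schubert cells, with closures $X_w$. The Schubert curves are the lines $\ell_i=P_io$, $i\in I$, dual to the $H_i$. The Schubert surfaces are the $X_{s_as_j}$, where $j\in I$, $a\ne j$, and either $a\in I$ or $a$ is adjacent to $j$. The only repetitions are $s_as_j=s_js_a$ for nonadjacent $a,j\in I$. The map $P_a\times_B\ell_j\to X_{s_as_j}$ is birational. The fixed locus of $U^a$ is a union of cells of dimension at most one, and equals $P_ao$. Finally, the $T$-stable irreducible curves through $o$ are indexed by the positive roots $\gamma$ outside the Levi factor, and join $o$ to $s_\gamma o$.

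\begin{lemma}\label{unipotent}
Let $U$ act on a projective scheme $Y$. Then $H_0(Y^U)=H_0(Y)$, and $H_2(Y)$ is spanned by $H_2(Y^U)$ and by classes of algebraic curves.
\end{lemma}

{\bf Proof.} A composition series reduces us to $U=\mathbb G_a$. By Rosenlicht's theorem and noetherian induction, $Y\setminus Y^U$ is filtered by closed invariant subsets whose differences have the form $U\times Z$. Hence $H_i(Y,Y^U)=H_i^{BM}(Y\setminus Y^U)$ vanishes for $i\le1$, and is spanned by orbits for $i=2$. The closure of an orbit is a complete curve, which lifts the class of the orbit to $H_2(Y)$. \qed

\subsection{Combs and test curves.} Give the first $n$ markings of $\Mb_{g,N}$ their own colors, and give the color $i$ to $d_i$ of the others. Contract a curve $C\in\Mb_{g,N}$ to $o$, attach a copy of $\ell_i$ at each point of color $i$, and stabilize if $g=0$, $N\le2$. We call the result a \emph{comb}, with \emph{handle} $C$ and with the lines as \emph{teeth}. This defines $\iota$. Let $F\subset M$ be its image. Isomorphisms of combs are the same as color preserving isomorphisms of handles.

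\begin{lemma}\label{fixed}
(i) The fixed locus of $U$ in $M$ is $F$.

(ii) Let $x\in M$ be fixed by $TU^a$. Every component of $x$ which does not map into $P_ao$ is a tail mapping isomorphically onto $\ell_j$ or $s_a\ell_j$, for some $j\in I\setminus\{a\}$. It is attached over $o$ or $s_ao$ respectively.
\end{lemma}

{\bf Proof.} Suppose $x$ is fixed by a subgroup $U'\subset U$. As $U'$ is connected, it fixes the images of the nodes, markings and contracted components. It preserves the image $R$ of every other component, and fixes the branch points on the normalization of $R$. If $U'$ acts nontrivially on $R$, that normalization is a $\PP^1$ with a single fixed point. The component then maps isomorphically onto it and has at most one special point, over the fixed point. For $U'=U$, the curve $R$ is a Schubert line, so $x$ is a comb. Conversely, combs are fixed by $U$.

In (ii), $R$ is also $T$-stable. Applying $s_a$ if necessary, assume that its $U^a$-fixed point is $o$. Then $R\setminus\{o\}=U^awo$ for a minimal coset representative $w$, of length at most $2$. In length one, $R=\ell_j$. Otherwise $w=s_bs_j$ with $j\in I$. Let $\gamma$ be the root of $R$. For each fundamental weight $\varpi_i$, $i\in I$, the difference $\varpi_i-w\varpi_i$ is a multiple of $\gamma$. Taking $i=j$ gives $\gamma=s_b\alpha_j$. If $b\in I$, taking $i=b$ gives $\gamma=\alpha_b$, a contradiction. So $b\notin I$ and $R=s_b\ell_j$. This curve is stable under $U^a$ and $U^b$ but not under $U$, whence $b=a$. \qed

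\medskip
Consider a family of stable maps which uses part of the genus, markings and degree, and has an extra marking $*$ mapping to $o$. We \emph{complete} it to a family in $\cM$ by gluing at $*$ a fixed comb carrying the remaining data, and stabilizing. As usual, a contracted $\PP^1$ is inserted when special points collide. The homology class does not depend on the comb. Our test curves are the completions of the following families over $\PP^1$.
\begin{itemize}
\item $\mathsf M_{ik}$: the line $\ell_i$, along which the marking $k$ moves.
\item $\mathsf E_i$, for $g\ge1$: the line $\ell_i$, with a fixed contracted elliptic curve attached at a moving point.
\item $\mathsf D_i$, for $d_i\ge2$: the double covers
\begin{equation}\label{double}
y^2=x_0(ux_0+vx_1)
\end{equation}
of $\ell_i$, where $o=\{x_0=0\}$, $(u,v)=(s_1^2,s_0^2)$ and $[s_0:s_1]\in\PP^1$.
\item $\mathsf S_{aj}$, for a Schubert surface $X_{s_as_j}$: the lines $p\ell_j$, $p\in P_a/B$, if $a\notin I$; the curves $\ell_a\cup p\ell_j$, glued at $po$ and with $*\in\ell_a$, if $a\in I$.
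\end{itemize}
If $a,j\in I$ are not adjacent, then $[\mathsf S_{aj}]=[\mathsf S_{ja}]$. Indeed, both families are lines in the plane of $(1,1)$ curves through $o$ on $\ell_a\times\ell_j\subset X$.

\begin{proposition}\label{span}
The space $H_2(M)$ is spanned by $H_2(F)$ and the following curves: all $\mathsf M_{ik}$; one $\mathsf S_{aj}$ for each Schubert surface; $\mathsf D_i$ when $d_i\ge2$; and $\mathsf E_i$ when $d_i=1$ and $g\ge1$.
\end{proposition}

\subsection{Maps to the projective line.}\label{line} Let $X=\PP^1$ and $o=\infty$, so that $B$ acts on stable maps by $y\mapsto sy+u$. Fantechi and Pandharipande \cite{FaP} extended the branch divisor to a morphism $M\to\mathrm{Sym}^{2g-2+2d}\PP^1$. A connected component of a fiber, of genus $h$ and meeting noncontracted branches of local degrees $m_j$, contributes $2h-2+\sum(m_j+1)$ to this divisor. Let $\Sigma(y)$ be the branch divisor of $y$ plus the images of the markings. The \emph{height} of $y$ is the degree of the part of $\Sigma(y)$ in $\Aff^1$. The locus $M_r$ of height at most $r$ is closed and $B$-stable, and $M_0=F$. The general points of $\mathsf M_k$, $\mathsf D$ and $\mathsf E$ have heights $1$, $1$ and $2$.

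Let $\Gamma(y)\in H_2(M)$ be the class of the map $\PP^1\to M$ extending $u\mapsto y+u$. Write $y_s=sy$ and $y_0=\lim_{s\to0}y_s$. We claim that
\begin{equation}\label{gamma}
\Gamma(y)=\Gamma(y_0).
\end{equation}
On the open set where $0\notin\Sigma(z)$, the map $(v,z)\mapsto v^{-1}z$ extends across $v=0$: blow up the points over $0$ in the fiber $v=0$ and stabilize. The point $y_0+1$ lies in this open set. The identity $y_s+v^{-1}=v^{-1}(y_{vs}+1)$ therefore extends $(u,s)\mapsto y_s+u$ to a morphism $\PP^1\times\Aff^1\to M$, which proves \eqref{gamma}. The same identity shows that $\Gamma$ is constant on connected families of $T$-fixed points.

\begin{lemma}\label{cone}
The class of any curve in $M_r$ is a nonnegative combination of curves in $F$ and of test curves of height at most $r$.
\end{lemma}

{\bf Proof.} We use induction on $r$. By Borel's fixed point theorem on the Hilbert scheme of $M_r$, it suffices to treat irreducible $B$-stable curves. Such a curve, if not in $F$, has class $\Gamma(x)$ for a $T$-fixed point $x$, which we may assume has height $r>0$.

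Suppose that, after moving $x$ in a connected family of fixed points, we have $x=y_0$, where $\Sigma(y)$ contains two distinct points of $\Aff^1$. Then $\Gamma(x)=\Gamma(y)$ is the class of the limit, as $s\to\infty$, of the curves $\{sy+u\}$. In any limit of points $sy+u$ with $s\to\infty$, at most one point of the support of $\Sigma(y)$ stays finite. So the limit cycle lies in $M_{r-1}$, and we are done by induction.

The noncontracted components of $x$, or \emph{edges}, are covers $z\mapsto z^m$. Call a connected component of the fiber over $0$ a \emph{vertex} if it contributes to $\Sigma(x)$. If there are at least two vertices, we obtain $y$ by translating by $1$ the connected component of $f^{-1}(\Aff^1)$ containing one of them. Assume now that there is one vertex, of genus $h$ and with markings $S$. We construct $y$ in three cases.
\begin{enumerate}
\item[(a)] An edge at the vertex has degree $m\geq2$, and either $m\ge3$ or the point $z=0$ is a node or a marking. Replace $z^m$ by $z^m+z$, keeping what is attached at $0$ and $\infty$. The new map has $m-1$ distinct nonzero finite critical values, and $0\in\Sigma(y)$ if $z=0$ is a node or a marking.
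\item[(b)] At least two edges of degree one meet the vertex. If the vertex is a node, replace its two edges by the cover $z+1/z$. Otherwise degenerate the contracted curve, so that two edges meet a rational component with exactly one more special point. Replace these three components by the cover $z+1/z$, placing that special point at $z=\sqrt{-1}$. In both cases $\pm2\in\Sigma(y)$.
\item[(c)] A single edge, of degree one, meets the vertex, and $h+|S|\ge2$. Degenerate the contracted curve, so that the edge meets a rational component with exactly two more special points, each a marking or a separating node. Delete this component and place the two points at $0$ and $1$ on the edge.
\end{enumerate}
In each case $y_0$ is the given fixed point. In the remaining cases the vertex is the free end of an edge of degree two, or it is a marking or an unmarked genus one curve on an edge of degree one. Then $\Gamma(x)$ is a positive multiple of $[\mathsf D]$, $[\mathsf M_k]$ or $[\mathsf E]$. \qed

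\begin{lemma}\label{elliptic}
If $g\ge1$ and $d\ge2$, then $[\mathsf E]$ lies in the span of $H_2(F)$, $[\mathsf D]$ and the $[\mathsf M_k]$.
\end{lemma}

{\bf Proof.} Fix an elliptic curve $E$. Let $y$ be the completion of $\wp:E\to\PP^1$, with $*$ at the pole. Let $y'$ be the completion, by the same comb, of the cover $z^2+z$ with $E$ contracted and attached at $z=0$. Both $y_0$ and $y'_0$ are the completion of $z^2$ with $E$ attached at $z=0$. Hence $\Gamma(y)=\Gamma(y')$.

Now let $s\to\infty$ as in the previous proof. The finite part of $\Sigma(y)$ consists of three simple points, so the limit cycle for $y$ lies in $M_1$. By Lemma \ref{cone}, $\Gamma(y)$ lies in the stated span. On the other hand, $x=\lim_{s\to\infty}sy'$ is a fixed point whose only vertex is $E$, on an edge of degree one. The limit cycle for $y'$ contains the curve $\{x+u\}$, of class $[\mathsf E]$. Applying Lemma \ref{cone} to its other components, we write $\Gamma(y')$ as a combination of curves in $F$ and test curves, in which $[\mathsf E]$ has a positive coefficient. \qed

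\subsection{General flag varieties.} We prove Proposition \ref{span}. For $a\in I$ there is a $P_a$-equivariant morphism
$$\jmath_a:\Mb_{g,N-d_a}(\ell_a,d_a)\to\cM .$$
It attaches the line $p\ell_j$ at each marking of color $j\in I\setminus\{a\}$ which maps to $po\in\ell_a$. It takes combs to combs, and takes the test curves to $\mathsf M_{ak}$, $\mathsf S_{aj}$, $\mathsf D_a$ and $\mathsf E_a$.

By Lemmas \ref{unipotent} and \ref{fixed}(i) and Borel's theorem, we need only consider an irreducible $B$-stable curve not contained in $F$. It is the closure of $Ux$ for a $T$-fixed point $x$, whose stabilizer in $U$ is some $U^a$. If $a\in I$, Lemma \ref{fixed}(ii) shows that the curve lies in the image of $\jmath_a$, and Lemmas \ref{cone} and \ref{elliptic} apply. If $a\notin I$, it shows that the curve lies in the image of $(P_a/B)^{N-n}\to M$, the family obtained by moving the teeth of a fixed comb independently. Each factor is either contracted or has the class of some $\mathsf S_{aj}$. \qed

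\section{The second cohomology.}

Let $\mathfrak P$ be the stack of $n$-pointed prestable curves of genus $g$ with line bundles of degrees $d_i$, $i\in I$. We require all degrees on components to be nonnegative, and components of multidegree zero to be stable. This stack is smooth over the stack of prestable curves. Its reduced boundary divisors are indexed by $\irr$ and by the splittings other than $(0,\{k\},0)$. The boundary classes on $\cM$ are defined by pulling back their line bundles along $\cM\to\mathfrak P$.

We use the following facts about $\Mb_{g,N}$. It is simply connected \cite{BP}. Its second integral cohomology equals its Picard group. The latter is free, and is generated by $\lambda$, $\delta_{\irr}$ and the classes $\delta_{h,J}$, where $\delta_{0,\{p\}}=-\psi_p$; see \cite{K}, \cite{AC} and \cite[Theorem B]{FV}. These classes form a basis for $g\ge3$. To obtain a basis, omit $\delta_{\irr}$ for $g=2$, and omit $\delta_{\irr}$ and all $\delta_{0,\{p\}}$ for $g=1$. For $g=0$ the rank is $2^{N-1}-1-\binom N2$.

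\subsection{Absence of torsion.}

\begin{lemma}\label{torsion}
We have $H_1(\cM,\ZZ)=0$. Hence $H^2(\cM,\ZZ)$ is torsion free.
\end{lemma}

{\bf Proof.} Since $H_1$ is finitely generated, it suffices to show that a connected finite \'etale cover $\cM'\to\cM$ is trivial. The action of the simply connected group $U$ lifts to $\cM'$. Its fixed locus on the coarse space is the preimage of $F$, which is connected by Lemma \ref{unipotent}. So the cover remains connected on $[\Mb_{g,N}/\fS]$. It is therefore given there by a transitive $\fS$-set.

Suppose $d_i\ge2$, and complete the family \eqref{double} over $(u,v)\in\CC^2\setminus0$. This family is equivariant for the $\CC^\star$-action $(y,u,v)\mapsto(ty,t^2u,t^2v)$. The stack $[(\CC^2\setminus0)/\CC^\star]$ is simply connected, so the cover is trivial on it. At $v=0$ we have a comb, on which $t=-1$ exchanges two teeth of color $i$. Thus the transpositions in $\fS$ act trivially on our transitive set. \qed

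\subsection{The degrees on the test curves.}

\begin{lemma}\label{degrees}
The classes $ev_k^\star H_i$, $\kappa(\sigma)$ and $\theta_i$ are killed by $\iota^\star$. Their only nonzero degrees on the test curves are given by
$$ev_k^\star H_i\cdot\mathsf M_{ik}=1,\qquad\kappa(\sigma)\cdot\mathsf S_{aj}=\sigma\cdot[X_{s_as_j}],\qquad\theta_i\cdot\mathsf D_i=\theta_i\cdot\mathsf E_i=1 .$$
\end{lemma}

{\bf Proof.} This is clear for the evaluation classes. The degree of $\kappa(\sigma)$ on a family is the integral of $\sigma$ over the surface swept out in $X$. Only the $\mathsf S_{aj}$ sweep out surfaces, and the universal comb maps to a fixed curve.

We compute $\theta_i$ one component at a time, using the normalization sequence. Inserting contracted rational curves changes nothing. Neither constant families nor components contracted to $o$ contribute. This settles the combs and the $\mathsf M_{jk}$. A moving tail, attached along a section $s$, contributes $\det R\pi_\star f^\star L_i^{-1}(-s)-\det R\pi_\star\cO(-s)$.

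For the tails $p\ell_j$ of $\mathsf S_{aj}$, both direct images vanish if $i\ne j$. If $i=j$, the first is $s^\star f^\star L_j^{-1}[-1]$, and $L_j$ is trivial on $P_ao$. For the tail of $\mathsf E_i$, the first is $H^1(E,\cO(-s))\otimes\cO_{\PP^1}(-1)[-1]$ and the second is constant, so the degree is $1$. The family $\mathsf D_i$ is a double cover of $\ell_i\times\PP^1$ with structure sheaf $\cO\oplus\cO(-1,-1)$. Thus $R\pi_\star f^\star L_i^{-1}=\cO_{\PP^1}(-1)[-1]$, and the degree is again $1$. Finally, $L_i$ is trivial on $\ell_j$ for $j\ne i$. \qed

\subsection{The symmetric group invariants.} The $\fS$-orbits of the symbols $\delta_{h,J}$ on $\Mb_{g,N}$ correspond to the splittings $\tau$. The nodes of a comb are those of its handle and those attaching the teeth. The smoothing of the node at a point $p$ has class $-\psi_p$. Therefore
\begin{equation}\label{restrict}
\iota^\star\lambda=\lambda,\qquad\iota^\star\delta_{\irr}=\delta_{\irr},\qquad\iota^\star\delta_\tau=\text{the orbit sum of type }\tau .
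\end{equation}

\begin{lemma}\label{invariants}
The classes \eqref{restrict} generate $\Pic(\Mb_{g,N})^{\fS}$.
\end{lemma}

{\bf Proof.} For $g\ge1$, the bases recalled above are permuted by $\fS$. Let $g=0$ and $N\geq 3$. Write $\Pic(\Mb_{0,N})=A/K$, with $A$ free on the symbols $\delta_J=\delta_{J^c}$. It suffices to prove $H^1(\fS,K)=0$.

Let $r_{pq}\in A$ be the sum of the $\delta_J$ separating $p$ from $q$. Then $r_{pq}\in K$: this is the relation of \cite{LP} for $\psi_p+\psi_q$. The coefficients of $y=\frac12\sum x_{pq}r_{pq}$ satisfy
$$y_{\{p\}}=\tfrac12\sum_qx_{pq},\qquad y_J=\sum_{p\in J}y_{\{p\}}-\sum_{\{p,q\}\subset J}x_{pq}.$$
Taking $|J|=2$ recovers $x$ from $y$. So the $r_{pq}$ are independent, and they span $K\otimes\mathbb Q$ by a rank count. Moreover, $y$ is integral exactly when the $x_{pq}$ are integers and all sums $\sum_qx_{pq}$ are even. As $A/K$ is free, we get an exact sequence
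$$0\to K\to\ZZ^{\binom N2}\to W\to0,$$
where $W\subset\mathbb F_2^N$ consists of the vectors with sum zero. The middle term is a permutation lattice, so its $H^1$ vanishes. We must show that its invariants surject onto $W^{\fS}$.

The space $W^{\fS}$ is spanned by the indicator vectors of one color class of even size, and of two color classes of odd size. These are the images of the complete graph on that class, and of the complete bipartite graph between the two classes. \qed

\medskip
{\bf Proof of Proposition \ref{sequence}.} The map $\iota^\star$ is onto the invariants by Lemma \ref{invariants}. By Lemma \ref{degrees}, the listed generators of $\Lambda$ lie in its kernel and are dual to the curves of Proposition \ref{span}. In particular they are independent. If $\iota^\star\xi=0$, we can subtract an element of $\Lambda$ so that $\xi$ has degree zero on those curves; the degrees are integers because the test curves are families over $\PP^1$. Then $\xi$ is torsion by Proposition \ref{span}, and zero by Lemma \ref{torsion}. If $g=0$ and $d_i=1$, then $R\pi_\star f^\star L_i^{-1}=0$, so $\theta_i=0$. \qed

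\subsection{The relations.} We now prove Theorem \ref{main}. Freeness and generation follow from Proposition \ref{sequence} and Lemma \ref{invariants}. It suffices to verify the stated relations rationally on the smooth stack $\mathfrak P$, where we may discard the curves with two or more nodes. The relations involving $\delta_{\irr}$ are Mumford's.

On the universal curve, let $D_c$ be the $k$th section if $c=k$, and the $i$th line bundle if $c=i$. Put $d_k=1$ and $\eta_k=\psi_k$, so that $D_c$ has degree $d_c$ and $\eta_c=\pi_\star(D_c\cdot\omega_\pi)$. Let $\sum'$ denote a sum over the actual boundary divisors. Let $R_\tau,R'_\tau$ be the divisors formed by the two sides of the node.

In genus one, the evaluation $\pi^\star\pi_\star\omega_\pi\to\omega_\pi$ vanishes simply on the rational tails. Thus
\begin{equation}\label{omega}
\omega_\pi=\pi^\star\lambda+{\sum}'R_\tau .
\end{equation}
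Multiplying by $D_c$ and pushing forward gives the remaining genus one relations.

In genus zero, $2D_c+d_c\omega_\pi+\sum'(\tau_cR_\tau+\tau'_cR'_\tau)$ has degree zero on each component of each fiber. It is therefore a pullback. Multiplying by $2D_{c'}+d_{c'}\omega_\pi$, which has degree zero, gives
$$\pi_\star\big((2D_c+d_c\omega_\pi)(2D_{c'}+d_{c'}\omega_\pi)\big)=-{\sum}'(\tau_c-\tau'_c)(\tau_{c'}-\tau'_{c'})\delta_\tau .$$
Since $\pi_\star\omega_\pi^2=-\sum'\delta_\tau$, this reads
$$2\pi_\star(D_cD_{c'})+d_c\eta_{c'}+d_{c'}\eta_c={\sum}'(\tau_c\tau'_{c'}+\tau_{c'}\tau'_c)\delta_\tau .$$
Moving the $\psi$ classes to the right, and halving when $c=c'$, we obtain \eqref{rel0}.

It remains to show that there are no other relations. For $g\ge1$, Proposition \ref{sequence} and \eqref{restrict} give a basis of $H^2(\cM,\ZZ)$. It consists of all the generators, except $\delta_{\irr}$ for $g\le2$, and except $\delta_{0,\{k\},0}$ and $\delta_{0,\emptyset,[\ell_i]}$ for $g=1$. The stated relations express exactly the omitted generators in this basis, so they are complete.

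For $g=0$, the class $\Delta_{cc'}$ corresponds under \eqref{restrict} to the sum of the $r_{pq}$ over the pairs with colors $c,c'$. By the proof of Lemma \ref{invariants}, the boundary part of any relation is a combination of the nonzero $\Delta_{cc'}$ with coefficients in $\frac12\ZZ$. This is obvious also for $N\le2$. Subtract the corresponding combination of \eqref{rel0}. By Proposition \ref{sequence}, what remains involves only the $\theta_i$ with $d_i=1$. Its coefficients are integers, since the $\theta_i$ have even coefficients in \eqref{rel0}. For $d_i=1$ the equation for $\Delta_{ii}$ reads $0=2\theta_i$, so the relation has the asserted form. The same argument shows that the $\binom n2+nl+\binom{l+1}2$ equations \eqref{rel0} are independent. All the ranks now follow by counting. \qed

\section{The Picard group.}

By Lemma \ref{torsion}, Theorem \ref{main} and GAGA, the exponential sequence gives a split exact sequence
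$$0\to H^1(M,\cO)\to\Pic(\cM)\to H^2(\cM,\ZZ)\to0,$$
and similarly for $\cM_{\red}$. Here $H^1(M,\cO)=H^1(\cM,\cO)$. In genus zero $\cM$ is smooth, and the first term vanishes by Hodge theory. From now on $g\ge1$.

\subsection{The weights near the combs.} The ample line bundle on $M$ constructed in \cite[\S4.3]{FP} is a power of the determinant of natural direct images. It is therefore $G$-linearized, and we obtain an equivariant embedding $M\subset\PP(V)$. The connected $T$-fixed set $F$ lies in $\PP(V_\chi)$ for some weight $\chi$.

Choose a regular dominant cocharacter, and consider its top weight space in the span of $M_{\red}$. This space is fixed by $U$, and contains the limit of any point with a nonzero component in it. Hence it meets $M$ exactly in $F$. Let $\Omega$ range over the affine open sets of $M$ on which a given linear form of weight $-\chi$ is nonzero, and over their finite intersections. Each point of $\Omega$ flows to a point of $F\cap\Omega$. The union $M^\circ$ of the $\Omega$ is the set of points flowing to $F$. We have $GM^\circ=M$, since the complement is closed, $G$-stable and disjoint from $F$.

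Let $Q_+$ be the rational cone spanned by the simple roots. It contains the dominant weights.

\begin{lemma}\label{weights}
(i) The $T$-weights of $\cO(\Omega)$ lie in $Q_+$. The part of weight zero is a normal ring.

(ii) Let $\epsilon$ be a nilpotent function on $M^\circ$ whose weight is a multiple of $\alpha_a$. If $a\notin I$, or if $a\in I$ and $\jmath_a^\star\epsilon=0$, then $\epsilon=0$.
\end{lemma}

{\bf Proof.} A nonzero weight vector has closed $T$-stable support, which must meet $F$. So it is nonzero on the versal deformation space of some comb. The torus acts on the domain of a comb, trivially on the handle, and hence acts on this space.

Let $N_j$ be the normal bundle of $\ell_j$. Expanding at $s_jo$ shows that the weights of $H^0(N_j)$ have the form $-\gamma-k\alpha_j$, with $k\ge0$ and $\gamma\ne\alpha_j$ a positive root, each pair $(\gamma,k)$ occurring at most once. The tangent space at a comb is filtered by subquotients of the spaces $H^0(N_j(-o))$, of $T_oX$, and of the deformations of the domain. The latter have weights $0$ and $-\alpha_j$. Thus all tangent weights lie in $-Q_+$.

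A $T$-fixed deformation neither smooths an attaching node nor moves a tooth, and keeps the handle contracted to $o$. So the $T$-fixed subscheme is the smooth deformation space of the handle. Taking invariants under the finite automorphism group gives (i).

The ray of $\alpha_a$ is a face of $Q_+$. Hence functions with weight on this ray restrict injectively to the fixed subscheme of $T_a=(\ker\alpha_a)^0$. In a $T_a$-fixed deformation, the nodes attaching the teeth of color $j\ne a$ persist. The rest of the curve is fixed by $T_a$, and so maps to the component $P_ao$ of $X^{T_a}$.

If $a\notin I$, the fixed subscheme is thus the product of the deformation space of the handle and of fixed loci in the smooth spaces of lines through $o$. It is smooth, so $\epsilon=0$. If $a\in I$, then $H^0(N_j)^{T_a}$ has dimension at most one for $j\neq a$. It is spanned by the vector field of the root $-\alpha_a$, which does not vanish at $o$. So each tooth of color $j\ne a$ is determined by its attaching point, and the fixed subscheme is the deformation space in the source of $\jmath_a$. \qed

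\subsection{A vanishing lemma and the reduced stack.}

\begin{lemma}\label{vanishing}
Let $\mathcal Q$ be a $G$-equivariant coherent sheaf on $M$, and suppose that all weights of all $\mathcal Q(\Omega)$ lie in $Q_+\setminus0$. Then $H^0(M,\mathcal Q)=0$. If moreover no weight of $\mathcal Q(M^\circ)$ is a multiple of a simple root, then $H^1(M,\mathcal Q)=0$.
\end{lemma}

{\bf Proof.} By \v Cech cohomology, the weights of $H^\star(M^\circ,\mathcal Q)$ lie in $Q_+\setminus0$. Let $W$ be an irreducible $G$-module with lowest weight vector $w$, of weight $-\mu$. Note that $-\mu\notin Q_+\setminus0$.

If $W\subset H^0(M,\mathcal Q)$, then $w$ vanishes on $M^\circ$. Restriction commutes with the Lie algebra $\mathfrak g$, so all of $W$ vanishes on $M^\circ$, and hence on $GM^\circ=M$. This is absurd.

If $W\subset H^1(M,\mathcal Q)$, then by reductivity we obtain a nonsplit equivariant extension
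$$0\to\mathcal Q\to\mathcal E\to W\otimes\cO\to0 .$$
By weights, $w$ lifts to a section $\tilde w\in\mathcal E(M^\circ)$ of weight $-\mu$. Let $e_a,f_a$ be the Chevalley generators and put $m=\langle\mu,\alpha_a^\vee\rangle$. The sections $f_a\tilde w$ and $e_a^{m+1}\tilde w$ lie in $\mathcal Q(M^\circ)$. The first has weight outside $Q_+$. The second has weight $(m+1)\alpha_a-\mu$, which can lie in $Q_+$ only if it is a multiple of $\alpha_a$. So both vanish.

These are the defining relations of $W$. Thus $\tilde w$ gives a $\mathfrak g$-invariant splitting $s$ over $M^\circ$. Fix $x\in M$. Any finite jet at $x$ of the translate $\gamma s$ is a function with zero differential on the connected open set $\{\gamma\in G:x\in\gamma M^\circ\}$. It is therefore constant, and the translates of $s$ glue to a global splitting. This is a contradiction. \qed

\medskip
We can now prove that $H^1(M_{\red},\cO)=0$. Let $\widetilde M$ be the seminormalization of $M_{\red}$. It is homeomorphic to $M$, so $H^1(\widetilde M,\ZZ)=0$, and $\Pic^0(\widetilde M)=H^1(\widetilde M,\cO)$ is a vector group. By Traverso's theorem \cite{T}, a seminormal finitely generated $\CC$-algebra $A$ satisfies $\Pic A[t]=\Pic A$. Also $A[t]^\times=A^\times$. Hence $\Pic(\widetilde M\times\Aff^1)=\Pic\widetilde M$, and the vector group is zero.

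So $H^1(M_{\red},\cO)$ is a quotient of $H^0(\mathcal Q)$, where $\mathcal Q=\cO_{\widetilde M}/\cO_{M_{\red}}$. The ring $\cO(\widetilde\Omega)$ is reduced and integral over $\cO(\Omega)$, so its weights lie in $Q_+$. The spectrum of its weight zero part is reduced, and is finite and bijective over $F\cap\Omega$. The latter is normal by Lemma \ref{weights}(i), so the two agree. Thus $\mathcal Q(\Omega)$ has no part of weight zero, and $H^0(\mathcal Q)=0$ by Lemma \ref{vanishing}.

\subsection{The nilpotent functions.} Let $\mathcal V$ be the total space of $\bigoplus_{j=1}^dT_{p_j}C$ over $\Mb_{g,N}$. Let $\mathcal Z_{g,N,d}\subset\mathcal V$ be the closed substack defined by
\begin{equation}\label{residue}
\sum_{j=1}^d\omega(t_j)=0\qquad\text{for all }\omega\in H^0(C,\omega_C).
\end{equation}
This is the cone of polar parts of functions, as in \cite{ELSV}.

\begin{proposition}\label{criterion}
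Suppose that for each $i\in I$ the stack $\mathcal Z_{g,N,d_i}$ has no nonzero nilpotent global function. Then $H^1(M,\cO)=0$.
\end{proposition}

{\bf Proof.} We apply Lemma \ref{vanishing} to the nilradical of $\cO_M$. By Lemma \ref{weights}, it suffices to show that nilpotent functions vanish on the stack $\mathcal U$ of maps $y\in\Mb_{g,N-d}(\PP^1,d)$ with $0\notin\Sigma(y)$, together with a numbering $p_1,\dots,p_d$ of the fiber over $0$. Here $d=d_i$.

The stack $\mathcal U$ is isomorphic to the stack of pairs $(C,\varphi)$, with $C\in\Mb_{g,N}$ and $\varphi\in H^0(C,\cO(p_1+\dots+p_d))$. Indeed, stabilize the domain of $y$ as an $N$-pointed curve, obtaining $C$. The domain embeds in $C\times\PP^1$ as a relative Cartier divisor of degree one over $C$. So it is cut out by an equation $s_0x_0=s_1x_1$, where $s_0$ is the canonical section of $\cO(\sum p_j)$ and $s_1=\varphi$. Conversely, this equation defines a family in $\mathcal U$.

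Taking the polar parts of $\varphi$ now exhibits $\mathcal U$ as a $\mathbb G_a$-torsor over $\mathcal Z_{g,N,d}$, by Serre duality. The leading coefficient of a nonzero nilpotent function on $\mathcal U$ would be a nonzero nilpotent function on $\mathcal Z_{g,N,d}$. \qed

\medskip
The next lemma completes the proof of Theorem \ref{pic}.

\begin{lemma}\label{low}
For $g=1,2$, the stack $\mathcal Z=\mathcal Z_{g,N,d}$ has no nonzero nilpotent global function.
\end{lemma}

{\bf Proof.} Let $g=1$. By \eqref{omega}, the local equation \eqref{residue} is $\sum\zeta_jt_j=0$, where $\zeta_j$ is the product of the parameters of the nodes separating $p_j$ from the minimal genus one subcurve. This polynomial has degree at most one in each variable, so $\mathcal Z$ is reduced.

Let $g=2$. In a regular local ring, an ideal with two generators is a multiple of an ideal with two coprime generators. The quotient therefore has projective dimension at most two. So an associated point $\zeta$ of $\mathcal Z$ has codimension at most two in $\mathcal V$. Let $b\in\Mb_{2,N}$ be its image, of codimension $c$, and let $r$ be the rank of \eqref{residue} at $b$. Then $c+r\le2$. If $r=\min(2,d)$, then $\mathcal Z$ is smooth at $\zeta$. To treat the other cases, recall that a form $h(w)\,dw$ on one branch of a node $zw=q$ equals $-q\,h(q/z)\,dz/z^2$ on the other.

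Suppose $c=2$ and $r=0$. Then $\zeta$ is the generic point of the fiber of $\mathcal V$ over $b$, and each $p_j$ lies on a rational component all of whose nodes are separating. If all the $p_j$ lie on one rational tail, possibly reducible, the ideal at $\zeta$ is generated by the product of the parameters of the nodes separating all of them from the genus two part. Otherwise they lie on two disjoint rational tails, or on a rational bridge between two genus one curves. The ideal is then generated by the two node parameters. In all these cases $\mathcal Z$ is reduced at $\zeta$.

Suppose $c=1$. There are three kinds of divisors on which the rank drops.
\begin{enumerate}
\item[(a)] $d=2$, and $p_1,p_2$ are conjugate under the hyperelliptic involution.
\item[(b)] $d\ge2$, and all the $p_j$ lie on one of two components of genus one.
\item[(c)] All the $p_j$ lie on a rational tail.
\end{enumerate}
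Let $q$ be a local equation of the divisor. In (a) and (b) the rank is one and a $2\times2$ minor vanishes simply; in (b), this is because the first order term of the second form has a double pole at the node. The ideal is then $(u,qv)$ for suitable linear coordinates $u,v$, and is radical. In (c) with $d=1$ it is $(qt_1)$, also radical.

It remains to treat (c) with $d\ge2$. Let the tail be attached at a point $p$ of a smooth genus two curve $C$. Near $p$, choose a basis of forms $dw$ and $h(w)\,dw$, with $w(p_1)=0$ and $h(0)=0$. Here $h$ is the hyperelliptic map, so $h'(0)$ vanishes exactly at the Weierstrass points, to first order. Write $w(p_j)=qx_j$ and $t_j=qy_j\partial_w$, where $x_j,y_j$ are coordinates on the tail. The ideal is $(qu,q^2v)$, with
$$u=\sum y_j,\qquad v=q^{-1}\sum y_jh(qx_j)=h'(0)\sum x_jy_j+O(q).$$
The only nonreduced associated point is the generic point of $\{q=u=0\}$. Near this locus, where $\sum x_jy_j\ne0$, the nilradical is generated by $qv$ and is annihilated by $(q,u)$.

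Take a general point of this locus, and let $p$ move along $C$, keeping the tail and the $y_j$ fixed. The description above holds along the whole of this complete curve. It remains valid when $p$ crosses another marking, with $q$ replaced by a product of two node parameters. Write a nilpotent function locally as $\epsilon=\rho\,qv$. A change of coordinate from $w$ to $\tilde w$ multiplies $q$, to leading order, by $d\tilde w/dw$. So $\rho v\,dw$ restricts to a global holomorphic form on $C$. It vanishes at the six Weierstrass points, while $\deg\omega_C=2$. Hence it is zero. Thus $\epsilon$ vanishes at every associated point of $\mathcal Z$, and $\epsilon=0$. \qed

\begin{remark}\label{zero}
Suppose that some of the $d_i$ vanish. Let $X\to X'$ be the projection defined by the corresponding $L_i$. Its fiber $Y$ is a flag variety on which all degrees of $\beta$ are positive, and $\cM\to X'$ is Zariski locally trivial with fiber $\cM_Y=\Mb_{g,n}(Y,\beta)$. Since $H^1(\cM_Y,\ZZ)=0$ and $X'$ has no odd cohomology, the Leray spectral sequence gives
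$$H^2(\cM,\ZZ)\cong H^2(X',\ZZ)\oplus H^2(\cM_Y,\ZZ).$$
The tautological generators of the second summand extend to tautological line bundles on $\cM$. The Leray spectral sequence for $\cO$, with $H^1(X',\cO)=0$ and $H^0(\cM_Y,\cO)=\CC$, shows that Theorem \ref{pic} also remains true. For $g\geq1$, the last equality follows from Lemma \ref{vanishing} applied to the nilradical.
\end{remark}

\begin{remark}
The proof of Lemma \ref{low} shows that $\Mb_{2,n}(\PP^1,d)$ is nonreduced for $d\ge2$. So the last assertion of Theorem \ref{pic} does not follow from the first. For $g\ge3$ we have no bound on the associated points of $\mathcal Z_{g,N,d}$, and we leave open whether $\Pic(\cM)=\Pic(\cM_{\red})$.
\end{remark}

\end{document}
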